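\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\HA}{HA}
\DeclareMathOperator{\HL}{HL}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Mat}{\mathbb{M}}
\newcommand*{\Comp}{\mathbb{K}}
\newcommand*{\CINF}{C^\infty}
\newcommand*{\Rat}{\mathcal{H}}
\newcommand*{\Rep}{\mathrm{R}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\hot}{\mathbin{\hat{\otimes}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Elementary comparisons of cyclic theories]{Elementary
  comparisons between periodic, analytic and local cyclic cohomology}
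\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of two results of Ralf Meyer: the Universal
  Coefficient Theorem for local cyclic cohomology, and the difference
  between the periodic and analytic theories for the smooth
  convolution algebra of an infinite compact Lie group.  A counting
  estimate replaces the appeal to Puschnigg's approximation theorems,
  and a series of traces replaces the Chern-Connes character for
  non-summable Fredholm modules.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The periodic, analytic and local cyclic theories $\HP$, $\HA$
and~$\HL$ carry de Rham theory over to non-commutative algebras (see
\cite{Connes:Cyclic, Connes:Entire, Meyer:Book, Puschnigg:Local}).
All three are built from differential forms, but they treat growth
conditions differently.  Meyer~\cite{Meyer:Comparisons} proved two
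main results about the effect of these differences.  We reprove both.

The first is the Universal Coefficient Theorem (UCT)
$$
\HL_\ast(A,B) \cong
\Hom\bigl(\K_\ast(A)\otimes_\Z\C, \K_\ast(B)\otimes_\Z\C\bigr)
$$
for separable $C^\ast$-algebras that satisfy the UCT in Kasparov
theory (Theorem~\ref{the:UCT}).

The second concerns a compact Lie group~$K$ and its convolution
algebras
$$
\Rat(K)\subseteq\CINF(K)\subseteq C^\ast(K),
$$
where $\Rat(K)$ is spanned by the matrix coefficients of irreducible
representations.  For each of them, $\HA_\ast$ and $\HL_\ast$ are the
complexified representation ring, and $\HA^\ast\to\HL^\ast$ is onto.
If $K$ is infinite, the periodic and analytic theories of $\CINF(K)$
differ, in homology and in cohomology, even though its homological
dimension is at most~$2$ (Theorem~\ref{the:differ}).

In~\cite{Meyer:Comparisons}, the UCT is proved by two inductions over
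the bootstrap category.  They use a mapping telescope argument, a
result on bornological direct sums and one of Puschnigg's
approximation theorems.  Another approximation theorem gives the local
theory of the convolution algebras.  Analytic cocycles come from the
character for arbitrary Fredholm modules of~\cite{Meyer:Analytic}.
They are combined with the UCT in $\K$-homology, the bounded traces
and a dense finitely generated subgroup of~$\C$.  Both results are
taken up again in \cite[Section~2.4 and Chapter~7]{Meyer:Book}.  Datta
and Mukherjee \cite[Section~7]{Datta-Mukherjee} recently obtained a
UCT for bornological algebras, using localizing subcategories,
isoradial homomorphisms and weighted tensor algebras.

Our proofs rest on the fact that a precompact subset of a $c_0$-sum
has uniformly small tails.  We use it twice.  The algebraic
contraction of the cyclic complex of a tensor algebra is bounded on
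such tails (Lemma~\ref{lem:small}).  This computes the local theory of
$c_0$ and of the three convolution algebras at once, and the UCT then
follows from the Five Lemma.  Small tails also make any series of
traces converge once its terms are moved to high enough degrees
(Theorem~\ref{the:onto}).  This produces the analytic cocycles,
without any $\K$-theory.

Several ingredients are old.  The contraction is the standard one for
cyclic groups (see~\cite{Loday}).  The principle that small elements
are invisible to cyclic theories underlies Goodwillie's
theorem~\cite{Goodwillie}, its analytic version
in~\cite{Meyer:Analytic} and Puschnigg's work on almost multiplicative
maps~\cite{Puschnigg:Local}.  Raising the degree of a trace is
Connes's periodicity operator.  The realization of $\K$-groups by
mapping cones goes back to Rosenberg and
Schochet~\cite{Rosenberg-Schochet}.

\section{Preparations}
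\label{sec:preparations}

We recall the definitions from \cite{Cuntz-Quillen} and
\cite[Chapters 2 and~5]{Meyer:Book}.  In a Fr\'echet algebra, and in
particular in a $C^\ast$-algebra, \emph{bounded} always means
precompact.  In $\Rat(K)$ it means bounded in a finite dimensional
subspace.

Let $X(A)$ be the X-complex of the tensor algebra of~$A$, before any
completion.  Its even part~$X_0$ and its odd part~$X_1$ are both
copies of $\bigoplus_{n\ge1}A^{\otimes n}$.  Let~$\lambda$ move the
last letter of a word $a_1\otimes\dots\otimes a_n$ to the front,
without a sign.  On words of length~$n$, the boundary is
$$
\partial=1+\lambda+\dots+\lambda^{n-1}\colon X_0\to X_1,
\qquad
\partial=1-\lambda\colon X_1\to X_0.
$$
Put $\omega(a,b)=ab-a\otimes b$.  The \emph{monomials} are the elements
\begin{align*}
  \langle a_0\rangle\,da_1\dots da_{2k}
  &=\langle a_0\rangle\otimes\omega(a_1,a_2)\otimes\dots\otimes
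  \omega(a_{2k-1},a_{2k})\in X_0,\\
  \langle a_0\rangle\,da_1\dots da_{2k+1}
  &=\langle a_0\rangle\otimes\omega(a_1,a_2)\otimes\dots\otimes
  \omega(a_{2k-1},a_{2k})\otimes a_{2k+1}\in X_1.
\end{align*}
The brackets mean that $a_0$ may be omitted, provided something
remains.  We call the~$a_i$ the \emph{entries}.  These formulas
identify $X(A)$ with the space $\bigoplus\Omega^nA$ of differential
forms, and \emph{degree} refers to this grading.  Let $F(S)$ be the
set of monomials with entries in~$S$.  A subset of $X(A)$ is bounded
if it lies in the absolutely convex hull of $F(S)$ for a bounded
$S\subseteq A$.  The map~$\partial$ is bounded.

For a bounded, $\Z/2$-graded, absolutely convex set~$D$ with
$\partial D\subseteq D$, let $X_D$ be the Banach complex obtained by
completing its span.  These complexes form an inductive system $C(A)$,
whose separated inductive limit is the completion $\hat X(A)$.

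The homology of $\hat X(A)$ is $\HA_\ast(A)$.  The bounded linear
functionals on $X(A)$ compute $\HA^\ast(A)$, and those that vanish in
high degrees compute $\HP^\ast(A)$.  The product of the completed
spaces $\Omega^nA$ computes $\HP_\ast(A)$.

For a Banach complex~$P$ and an inductive system $C=(C_i)$ of Banach
complexes, let $[P,C]$ be the inductive limit of the graded spaces of
homotopy classes of chain maps $P\to C_i$.  A chain map of systems is
a \emph{local equivalence} if it is bijective on $[P,-]$ for all~$P$.
Inverting these maps in the homotopy category gives a category whose
morphisms $C(A)\to C(B)$ form $\HL_\ast(A,B)$.  This localization does
not change morphisms out of a direct sum of Banach complexes.  We put
$\HL_\ast(A)=\HL_\ast(\C,A)$ and $\HL^\ast(A)=\HL_\ast(A,\C)$.

An idempotent $e\in A$ defines the even cycle
$$
\ch(e)=e+\sum_{k\ge1}\binom{2k}{k}\Bigl(e-\frac12\Bigr)(de)^{2k}.
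$$
We use two basic properties of the theories:
\begin{itemize}
\item \emph{finite additivity}: the inclusions induce a local
  equivalence from $C(A')\oplus C(A'')$ to $C(A'\oplus A'')$;
\item \emph{matrix invariance}: for a rank one projection~$e$, the map
  $\ch(e)\colon\C\to C(\Mat_d)$ is a local equivalence.
\end{itemize}
The corresponding maps for~$\hat X$ are bounded homotopy equivalences.

\section{Behavior for completed direct sums}
\label{sec:sums}

On words of length~$n$, define
$$
h=-\frac1n\sum_{j=0}^{n-1}j\lambda^j\colon X_0\to X_1,
\qquad
h=\frac1n\colon X_1\to X_0.
$$
Since $(1-\lambda)\sum_{j<n}j\lambda^j=\sum_{j<n}\lambda^j-n$, we have
$\partial h+h\partial=\id$.  The map~$h$ need not be bounded, but it
satisfies the following estimate.

\begin{lemma}\label{lem:small}
  If $x\in F(S)$ has $m$ entries, then $h(x)$ lies in the absolutely
  convex hull of $F\bigl(\bigcup_{k=1}^m(8S)^k\bigr)$.
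\end{lemma}

\begin{proof}
  Expanding each~$\omega$ writes~$x$ as a signed sum of at most~$2^m$
  words of length at most~$m$.  The map~$h$ replaces each word by a
  combination of its rotations, with coefficients of total modulus at
  most $m\le2^m$.

  We convert each resulting word back into monomials, attaching its
  letters one at a time from right to left.  If~$y$ is a monomial
  without~$a_0$, then $b\otimes y$ is a monomial.  Otherwise we use
  $b\otimes a_0=ba_0-\omega(b,a_0)$, which gives two monomials.  So
  each word is a signed sum of at most~$2^m$ monomials.

  Thus $h(x)=\sum c_iy_i$ with $\sum|c_i|\le8^m$.  The entries of each
  monomial~$y_i$ are products of entries of~$x$, and each entry of~$x$
  occurs exactly once in~$y_i$.  Multiplying these $m$ factors by~$8$
  shows that $8^my_i\in F\bigl(\bigcup_{k=1}^m(8S)^k\bigr)$.
\end{proof}

For the rest of this section, $A$ is $\Rat(K)$, $\CINF(K)$,
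$C^\ast(K)$, or $c_0(I)$ for a countable set~$I$.  Then $A$ lies
between the algebraic and the $C^\ast$-algebraic direct sum of matrix
algebras $\Mat_{d_1},\Mat_{d_2},\dotsc$; for the convolution algebras,
this is the Peter-Weyl Theorem.  Write $\|\cdot\|$ for the
$C^\ast$-norm and $\pi_j\colon A\to\Mat_{d_j}$ for the coordinate
maps.  Choose rank one projections $e_j\in\Mat_{d_j}$.  Let
$q_N\colon A\to A$ be the homomorphism that deletes the first~$N$
blocks.  The~$q_N$ are contractions for $\|\cdot\|$ and tend to zero
pointwise, so
\begin{equation}\label{eq:tails}
  \lim_{N\to\infty}\,\sup_{a\in S}\|q_N(a)\|=0
  \qquad\text{for every bounded $S\subseteq A$.}
\end{equation}

\begin{proposition}\label{pro:sums}
  The cycles $\ch(e_j)$ define a local equivalence
  $\bigoplus_j\C\to C(A)$.  Hence their classes form a basis of
  $\HL_\ast(A)$, and evaluation on them is an isomorphism
  $\HL_\ast(A,B)\cong\prod_j\HL_\ast(B)$ for every~$B$.
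\end{proposition}

\begin{proof}
  Fix~$D$, and let $S$ be a bounded set such that $D$ lies in the
  absolutely convex hull of $F(S)$.  We claim that
  $\bigcup_k(16\,q_NS)^k$ is bounded for large~$N$.  For $\Rat(K)$ we
  even get $q_NS\subseteq\{0\}$.  In the other cases, use
  \eqref{eq:tails} to make $\|\cdot\|\le1/2$ on $16\,q_NS$.  The
  powers of this set are precompact, so it suffices that they tend to
  zero uniformly.  This is clear in a $C^\ast$-algebra.  In $\CINF(K)$
  it follows from
  $$
  \|\Delta(f_1\ast\dots\ast f_k)\|_{L^2}
  \le\|\Delta f_1\|_{L^2}\,\|f_2\|\cdots\|f_k\|
  $$
  for right invariant differential operators~$\Delta$, because the
  seminorms $\|\Delta f\|_{L^2}$ define the topology.

  By the claim and Lemma~\ref{lem:small}, the map $H=h\circ X(q_N)$ is
  bounded on $F(2S)$, hence on~$D$.  For a large enough~$D'$, it
  extends to the completions and satisfies
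  \begin{equation}\label{eq:homotopy}
    X(q_N)=\partial H+H\partial\colon X_D\to X_{D'}.
  \end{equation}

  Any class in $[P,C(A)]$ is represented by a chain map into
  some~$X_D$.  By \eqref{eq:homotopy}, it is annihilated by
  some~$q_N$.  Finite additivity for
  $A=\Mat_{d_1}\oplus\dots\oplus\Mat_{d_N}\oplus q_NA$ shows that it
  comes from the first~$N$ blocks.  By matrix invariance, the map
  $$
  \Bigl[P,\bigoplus\nolimits_j\C\Bigr]
  =\bigoplus\nolimits_j[P,\C]\to[P,C(A)]
  $$
  is therefore onto.  It is injective because $\pi_j$ induces an
  injection on the $j$th summand and kills the others.  The remaining
  assertions follow by computing morphisms into and out of
  $\bigoplus_j\C$.
\end{proof}

\section{The Universal Coefficient Theorem}
\label{sec:UCT}

Here we need three published results, all of which are also used
in~\cite{Meyer:Comparisons}.  All $C^\ast$-algebras in this section
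are separable.
\begin{enumerate}
\item An extension with a completely positive section induces six term
  exact sequences in both variables of~$\HL$.  Up to sign, the
  connecting maps are products with a class in~$\HL_1$ attached to the
  extension~\cite{Puschnigg:Excision}.
\item There is a Chern-Connes character $\ch\colon\KK_\ast\to\HL_\ast$
  that sends the class of a $\ast$-homomorphism to its class in~$\HL$.
  It respects products and the connecting maps in~(1) up to non-zero
  constants \cite{Puschnigg:Excision, Puschnigg:Local}.
\item Type~I $C^\ast$-algebras satisfy the UCT in Kasparov theory.
  Two $C^\ast$-algebras that satisfy it and have isomorphic graded
  $\K$-groups are $\KK$-equivalent~\cite{Rosenberg-Schochet}.
\end{enumerate}
The character and the composition product give natural maps
\begin{align*}
  \alpha_A&\colon\K_\ast(A)\otimes_\Z\C\to\HL_\ast(A),\\
  \gamma_{A,B}&\colon\HL_\ast(A,B)\to
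  \Hom\bigl(\HL_\ast(A),\HL_\ast(B)\bigr).
\end{align*}

\begin{theorem}[Universal Coefficient Theorem]\label{the:UCT}
  If $A$ satisfies the UCT in Kasparov theory, then $\alpha_A$ and all
  $\gamma_{A,B}$ are bijective.  If $B$ satisfies it as well, we thus
  get natural isomorphisms of graded vector spaces
  $$
  \HL_\ast(A,B)\cong\Hom\bigl(\HL_\ast(A),\HL_\ast(B)\bigr)
  \cong\Hom\bigl(\K_\ast(A)\otimes_\Z\C,\K_\ast(B)\otimes_\Z\C\bigr).
  $$
\end{theorem}

\begin{proof}
  Call $A$ \emph{good} if $\alpha_A$ and all $\gamma_{A,B}$ are
  bijective.  The classes $[e_j]$ form a basis of $\K_\ast(c_0(I))$,
  so $c_0(I)$ is good by Proposition~\ref{pro:sums}.  By~(2), goodness
  is invariant under $\KK$-equivalence.  The functors $-\otimes_\Z\C$
  and $\Hom(-,\HL_\ast(B))$ are exact.  So the Five Lemma shows that
  if two algebras in an extension as in~(1) are good, then all three
  are.  Hence finite sums and suspensions of good algebras are good,
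  and so are mapping cones of $\ast$-homomorphisms between them.
  By~(3), it remains to find, for each countable Abelian group~$G$, a
  good type~I algebra with $\K_0=0$ and $\K_1\cong G$.  Suspensions
  and sums of two algebras then realize all pairs of countable groups.

  Write $G=\coker M$ for an injective map $M$ between countable free
  Abelian groups with chosen bases.  Split its matrix into positive
  and negative parts, $M=M_+-M_-$.  The map
  $$
  (x,y)\mapsto(x+M_+y,\;x+M_-y)
  $$
  is again injective, and $(u,v)\mapsto u-v$ identifies its cokernel
  with $\coker M$.  So we may assume that
  $M\colon\Z^{(I)}\to\Z^{(J)}$ has entries $M_{ji}\ge0$.

  Let $\Comp$ denote the compact operators.  For each $j\in J$, choose
  mutually orthogonal projections $p_{ji}\in\Comp$ of rank $M_{ji}$.
  The columns of~$M$ have finite support, so the families
  $p_i=(p_{ji})_{j\in J}$ are mutually orthogonal projections in
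  $c_0(J)\otimes\Comp$.  The $\ast$-homomorphism
  $$
  f\colon c_0(I)\to c_0(J)\otimes\Comp,
  \qquad f(a)=\sum\nolimits_ia_ip_i,
  $$
  induces~$M$ on~$\K_0$.  Its source is good, and so is its target,
  which is $\KK$-equivalent to $c_0(J)$.  Thus its mapping cone is
  good.  This cone is of type~I and has $\K_0\cong\ker M=0$ and
  $\K_1\cong\coker M=G$.
\end{proof}

\section{The local theory of the convolution algebras}
\label{sec:local}

From now on, $j$ runs through the irreducible representations of~$K$.
They form a basis of the representation ring $\Rep(K)$.

\begin{proposition}\label{pro:local}
  The inclusions $\Rat(K)\subseteq\CINF(K)\subseteq C^\ast(K)$ are
  invertible in~$\HL$.  If $A$ is any of these algebras, then
  $\HL_1(A)=\HL^1(A)=0$ and
  $$
  \HL_0(A)\cong\Rep(K)\otimes_\Z\C,
  \qquad
  \HL^0(A)\cong\Hom_\Z(\Rep(K),\C)=\prod\nolimits_j\C.
  $$
  The second isomorphism is evaluation on the cycles $\ch(e_j)$.
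\end{proposition}

\begin{proof}
  Apply Proposition~\ref{pro:sums} with the same projections~$e_j$ for
  all three algebras.
\end{proof}

\section{The periodic theory of the convolution algebras}
\label{sec:periodic}

This part is already elementary in~\cite{Meyer:Comparisons}.  For
completeness we include the argument, which is the standard one for
biprojective algebras (see~\cite{Helemskii}).

\begin{proposition}\label{pro:periodic}
  Let $A$ be $\Rat(K)$ or $\CINF(K)$, and let $Z\subseteq A$ be the
  space of class functions.  Then $A$ has homological dimension at
  most~$2$, and
  $$
  \HP_0(A)\cong Z,\qquad\HP^0(A)\cong Z',\qquad\HP_1(A)=\HP^1(A)=0.
  $$
\end{proposition}

\begin{proof}
  Give~$K$ the Haar measure of mass~$1$.  The formula
  $\sigma f(x,y)=f(xy)$ defines a bounded bimodule map
  $\sigma\colon A\to A\hot A$.  Following it by the multiplication
  gives~$\id$.  Following it by the opposite multiplication gives the
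  projection $Ef(x)=\int_Kf(y^{-1}xy)\,dy$ onto~$Z$.

  Let $s=\sigma\otimes\id$ on $A^{\hot(n+1)}$.  For $n\ge1$, the
  Hochschild face maps satisfy $\delta_0s=\id$ and
  $\delta_{i+1}s=s\delta_i$ for $0\le i\le n$.  For $n=0$ we have
  $\delta_0s=\id$ and $\delta_1s=E$.  So $s$ contracts the
  $b'$-complex and retracts the $b$-complex onto~$Z$ in degree zero.
  The Hochschild homology and cohomology of~$A$ are therefore $Z$
  and~$Z'$, concentrated in degree zero.  By Connes's exact sequence,
  the cyclic groups are $Z$ and~$Z'$ in even degrees and zero in odd
  degrees, with invertible periodicity maps.  This gives the periodic
  groups.

  Let $A^+$ be the unitalization.  The map $(\sigma\otimes\id)\sigma$
  makes~$A$ a retract of the free bimodule $A^+\hot A\hot A^+$.
  So~$A$ is projective as a bimodule, and hence as a left and as a
  right module.  The tensor square of the resolution $A\to A^+$
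  of~$\C$ is then a projective bimodule resolution of $\C=A^+/A$ of
  length~$2$.  By the Horseshoe Lemma, $A^+$ has one too.
\end{proof}

\section{The analytic theory of the convolution algebras}
\label{sec:analytic}

Let $A$ be one of the three convolution algebras.  In homology, we
only have to check that the homotopy~\eqref{eq:homotopy} survives the
passage to the separated limit.

\begin{proposition}\label{pro:homology}
  The classes $\ch(e_j)$ form a basis of $\HA_\ast(A)$.  Hence
  $\HL_\ast(A)\cong\HA_\ast(A)$.
\end{proposition}

\begin{proof}
  Take $D$, $S$, $N$ and $H$ as in the proof of
  Proposition~\ref{pro:sums}, with $H(F(2S))\subseteq D'$.  Let $t_m$
  be the projection onto the forms of degree at most~$m$.  By
  Lemma~\ref{lem:small}, $Ht_m$ is bounded on all of $X(A)$, so it
  extends to $\hat X(A)$.  A monomial of degree greater than~$m$ has
  more than~$m$ entries, so $H-Ht_m\colon X_D\to X_{D'}$ has norm at
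  most~$2^{-m}$.  Thus, if $y\in X_D$ vanishes in $\hat X(A)$, so does
  $Hy=\lim Ht_my$.

  Any cycle $z\in\hat X(A)$ is the image of some $y\in X_D$, and
  $\partial y$ vanishes in $\hat X(A)$.  Then $H\partial y$ vanishes
  there too, and \eqref{eq:homotopy} shows that $X(q_N)z$ is a
  boundary.  As before, finite additivity and matrix invariance show
  that the $\ch(e_j)$ span, and the maps~$\pi_j$ show that they are
  independent.
\end{proof}

In cohomology, we write down the cocycles.

\begin{theorem}\label{the:onto}
  For any complex numbers~$c_j$, there is an even analytic
  cocycle~$\varphi$ on~$A$ with $\varphi(\ch(e_j))=c_j$ for all~$j$.
  Hence $\HA^\ast(A)\to\HL^\ast(A)$ is surjective.
\end{theorem}

\begin{proof}
  Put $w=t-t^2$.  The polynomials $tw^k$ for $k\ge0$ and $w^k$ for
  $k\ge1$ form a basis of $t\C[t]$, because there is one of each
  positive degree.  Let $\ell_m$ be the coefficient of $tw^m$ in this
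  basis.  Define $\tau_{j,m}$ to be zero on~$X_1$ and
  $$
  \tau_{j,m}(a_1\otimes\dots\otimes a_n)
  =\ell_m(t^n)\,\tr\pi_j(a_1\cdots a_n)
  $$
  on~$X_0$.  It is $\lambda$-invariant, hence a cocycle.  The
  homomorphism on the tensor algebra given by $a\mapsto\pi_j(a)t$
  sends $\omega(a,b)$ to $\pi_j(ab)w$.  Therefore,
  $$
  \tau_{j,m}(a_0\,da_1\dots da_{2m})=\tr\pi_j(a_0\cdots a_{2m}),
  $$
  and $\tau_{j,m}$ vanishes on all other monomials.  In particular, it
  is bounded, and $\tau_{j,m}(\ch(e_i))=\binom{2m}{m}\delta_{ij}$.

  Choose $m_j$ with $|c_j|\,d_j\,4^{-m_j}\le2^{-j}$ and put
  $$
  \varphi=\sum_jc_j\binom{2m_j}{m_j}^{-1}\tau_{j,m_j}.
  $$
  Let $S$ be bounded.  By~\eqref{eq:tails}, all but finitely many~$j$
  satisfy $\|\pi_j(a)\|\le1/2$ for all $a\in S$.  For these~$j$, the
  $j$th term has modulus at most $|c_j|\,d_j\,4^{-m_j}\le2^{-j}$ on
  $F(S)$.  So the series converges uniformly on every $F(S)$.
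  Thus~$\varphi$ is a bounded cocycle, and we may evaluate it on
  $\ch(e_j)$ term by term to get~$c_j$.  Surjectivity follows from
  Proposition~\ref{pro:local}.
\end{proof}

\begin{theorem}\label{the:differ}
  Let $K$ be an infinite compact Lie group.  Then $\CINF(K)$ has
  homological dimension at most~$2$, but neither of the natural maps
  $$
  \HP^0(\CINF(K))\to\HA^0(\CINF(K)),
  \qquad
  \HA_0(\CINF(K))\to\HP_0(\CINF(K))
  $$
  is surjective.
\end{theorem}

\begin{proof}
  The dimension bound is in Proposition~\ref{pro:periodic}.  Since~$K$
  is infinite, there are infinitely many~$e_j$.  Let
  $\nu_1\le\nu_2\le\dotsb$ be seminorms that define the topology of
  $\CINF(K)$.  The value of a periodic cocycle on $\ch(e_j)$ is a
  finite sum of fixed continuous multilinear forms, evaluated at
  $(e_j,\dots,e_j)$.  So it is $O\bigl((1+\nu_k(e_j))^k\bigr)$ for
  some~$k$.  The sequence $c_j=j\,(1+\nu_j(e_j))^j$ satisfies no such
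  estimate.  The corresponding cocycle from Theorem~\ref{the:onto} is
  therefore not cohomologous to a periodic one.

  In homology, $\HA_0$ has countable dimension by
  Proposition~\ref{pro:homology}.  But $\HP_0\cong Z$ is an infinite
  dimensional Fr\'echet space, so its dimension is uncountable by
  Baire's Theorem.
\end{proof}

For $\Rat(K)$, the three theories agree.  Indeed, the class functions
$E(e_j)$ form a basis of~$Z$, so Proposition~\ref{pro:periodic} gives
$\bigoplus_j\C$ in periodic homology and $\prod_j\C$ in periodic
cohomology.  The analytic cochain complex is the projective limit of
those of the finite sums of blocks.  The restriction maps are split
surjective chain maps, so $\HA^\ast(\Rat(K))\cong\prod_j\C$ as well.
All these identifications are given by the cycles $\ch(e_j)$, so they
are compatible with the natural maps.

\section{Concluding remarks}
\label{sec:conclusion}

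The bivariant Chern-Connes character remains an input to
Theorem~\ref{the:UCT}, where it defines the isomorphism.  Its
construction uses Puschnigg's approximation theory, and we have not
simplified it.  The results on convolution algebras do not depend on
it.  Their proofs use only finite additivity, matrix invariance and
Connes's exact sequence from the general theory.

Theorem~\ref{the:onto} also shows why the choice of bornology matters.
The estimate~\eqref{eq:tails} fails for the unit ball of $C^\ast(K)$
if $K$ is infinite.  With the norm bounded sets, the entire and
periodic cohomology of this algebra agree by a theorem of
Khalkhali~\cite{Khalkhali}.  The question raised
in~\cite{Meyer:Comparisons} whether $\HA^\ast\to\HL^\ast$ is also
injective for $\CINF(K)$ and $C^\ast(K)$ is not settled here.

\end{document}
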